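# Homodyne Verification of Quantum Discord without Prior Knowledge of the State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homodyne verification of quantum discord with a few settings has relied on knowing that the state is Gaussian, or on knowing how it was prepared. We remove this requirement and determine what its removal costs. Every discordant two-mode state can be verified with finitely many local-oscillator phases and runs, with no assumption about its energy or form. For Gaussian states with quadrature variances of order $N$ and a fixed correlation coefficient, $O(N\log N)$ phases and polynomially many runs suffice. This number of phases is optimal up to logarithms: any test with $m$ phases, even an adaptive one, needs $\exp[\Omega(\sqrt{N/m})]$ runs in the worst case. We also derive two criteria that use only two phases on the tested mode. They detect Gaussian states with low conditional noise, and every non-coherent state with finite fourth moments that has been mixed with vacuum on a beam splitter.

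## 1. Introduction

Two systems can be unentangled and still be correlated in such a way that every complete measurement on one of them disturbs their joint state. Quantum discord describes these correlations [1]. For states of light that are known to be Gaussian, discord and the optimality of Gaussian strategies have been studied in detail [2,3]. In the laboratory, however, the form of the state is itself something to be established.

Rahimi-Keshari, Caves and Ralph showed that discord is equivalent to noncommutativity of conditional states [4]. They noted that finitely many homodyne phases leave a reconstruction error, and appealed to prior knowledge to control it. Hosseini *et al.* replaced tomography by a comparison of conditional peaks in four homodyne settings [5]. Their test applies if the state is known to be Gaussian, or known to be a mixture of coherent states split on a beam splitter. As they point out, it can otherwise give both false positives and false negatives.

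Other approaches need other resources. The universal criterion of [6] is measured jointly on several copies. Witnesses with uncharacterized detectors [7] need a dimension bound when the state is separable. In finite dimensions, deciding discord exactly for all states requires nearly informationally complete measurements [8], but this does not give the cost of verifying a particular, strongly correlated state. The known hardness of testing Gaussianity concerns many modes [9].

In this work we assume only independent, identically prepared runs and calibrated detectors. Our main result is that efficient verification of Gaussian states with variances of order $N$ then takes $N^{1\pm o(1)}$ phases in the worst case. The upper bound combines the criterion of [4] with established tomographic tools, and the same test detects every discordant state. The lower bound comes from a new family of zero-discord states that imitate correlated Gaussian light. We also show that for the families of states studied in [5], two phases on the tested mode remain enough.

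Section 2 derives the two-phase criteria, the general test and the lower bound. Section 3 applies the criteria to the states of [5], and Section 4 concludes. Two calculations are given in the appendices.

## 2. Theory

### 2.1 Quantum Discord

Alice and Bob each hold one mode. We take $[x,p]=i$, so the vacuum variance is $1/2$, and write $x_\theta=x\cos\theta+p\sin\theta$ and $b=(x_B+ip_B)/\sqrt2$. The covariance matrix $\boldsymbol\sigma$ has local blocks $\mathbf A,\mathbf B$ and correlation block $\mathbf C$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. The centred normal density of variance $v$ is $G_v$. Its mass outside $[-t,t]$ is at most $e^{-t^2/2v}$.

As in [4], zero discord from $B$ to $A$ means that

$$\rho=\sum_i p_i\,\omega_i\otimes|e_i\rangle\langle e_i| \tag{1}$$

with states $\omega_i$ and orthonormal vectors $e_i$. An event $E$ in Alice's measurement prepares the unnormalized state

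$$X_E=\mathrm{Tr}_A[(E\otimes 1)\rho],\qquad 0\le X_E\le\rho_B .$$

If (1) holds, all the $X_E$ commute.

Conversely, suppose they commute for the homodyne events $x_{A,\theta}\le t$ with $\theta/\pi$ and $t$ rational, and let $\{e_i\}$ be a common eigenbasis. For $i\ne j$, the operator $\langle e_i|\rho|e_j\rangle$ on $A$ has a characteristic function that vanishes on a dense set of lines. It is therefore zero, and (1) holds. This is the criterion of [4].

We call a test *sound* if it accepts each state of the form (1), whatever its energy, with probability at most $1/3$. It *verifies* $\rho$ if it is sound and accepts $\rho$ with probability at least $2/3$. Repetition reduces both errors exponentially.

### 2.2 Verification of Quantum Discord in Low-Noise Gaussian States

A displacement of Bob's conditional states does not by itself prove discord. It does so if the states stay narrow while they move.

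Let $k=1$ or $2$. Alice selects $L^k$ bins of her outcomes, and Bob measures $x$ or $p$. Place the normalized conditional states on a uniform grid in $[0,1]^k$ that includes the corners. Interpolate them linearly or bilinearly to obtain states $\rho_u$. The mean $\mathbf R_u=(\langle x\rangle_u,\langle p\rangle_u)$ and the variances of each $\rho_u$ follow from the measured moments. Any fixed rescaling $x\to sx$, $p\to p/s$ may be applied first.

**Result 1.** *An arbitrary state has nonzero discord if*

$$\mathrm{Var}_u\,x+\mathrm{Var}_u\,p<k+1\quad\text{for all }u, \tag{2}$$

*and $|\mathbf R_u-\mathbf R_{u'}|\ge2k$ whenever $u$ and $u'$ lie on opposite faces of $[0,1]^k$.*

*Proof.* Suppose (1) holds. Then $\rho_u=\sum_i\lambda_i(u)|e_i\rangle\langle e_i|$ with continuous $\lambda_i$.

The left side of (2) is the expectation of a displaced oscillator Hamiltonian with spectrum $1,3,5,\dots$. If all eigenvalues of $\rho_u$ were at most $1/(k+1)$, this expectation would be at least $[1+3+\dots+(2k+1)]/(k+1)=k+1$. Hence $\lambda_{\max}(u)>1/(k+1)$ everywhere.

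The closed sets $F_i=\{u:\lambda_i(u)=\lambda_{\max}(u)\}$ cover the cube, and no point lies in $k+1$ of them. Only finitely many are nonempty, since $\lambda_i$ must then exceed $1/(k+1)$ at some grid point. Lebesgue's covering theorem [10] states that if finitely many closed sets cover $[0,1]^k$ and none meets two opposite faces, then some point lies in $k+1$ of them. Consequently some $F_i$ meets two opposite faces.

Take $u\in F_i$, and let $\mathbf d_j$ be the mean of $e_j$ minus $\mathbf R_u$. Then $\sum_j\lambda_j\mathbf d_j=0$. Each $e_j$ has variance sum at least 1, so (2) gives $\sum_j\lambda_j|\mathbf d_j|^2<k$. By the Cauchy–Schwarz inequality,

$$\lambda_i^2|\mathbf d_i|^2\le(1-\lambda_i)\sum_{j\ne i}\lambda_j|\mathbf d_j|^2\le(1-\lambda_i)\,(k-\lambda_i|\mathbf d_i|^2).$$

Thus $|\mathbf d_i|^2\le k(1-\lambda_i)/\lambda_i<k^2$. Every $\mathbf R_u$ with $u\in F_i$ is at distance less than $k$ from the mean of $e_i$. This contradicts the separation $2k$. ∎

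To see when the criterion is met, consider a Gaussian state. After a Gaussian measurement by Alice, Bob's variances $v_x,v_p$ do not depend on her outcome, and his mean is an affine function of it. Put $\nu=2\sqrt{v_xv_p}$ and rescale so that $v_x=v_p=\nu/2$.

If Alice heterodynes and $\det\mathbf C\neq0$, the conditional mean ranges over the plane. Bin it into an $L\times L$ array of squares of side $h$. Each $\rho_u$ mixes means from a square of side $2h$, which adds at most $2h^2$ to the variance sum. Result 1 therefore applies when

$$\nu+2h^2<3,\qquad (L-2)h\ge4 . \tag{3}$$

If Alice instead homodynes a quadrature correlated with $B$, the mean ranges over a line. The conditions become $\nu+h^2<2$ and $(L-2)h\ge2$.

Suitable bins thus exist whenever $\nu<3$ in the first case, or $\nu<2$ in the second. Gaussianity serves only to predict the data. The inference from the data to discord does not use it.

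### 2.3 Verification of Quantum Discord in Non-Gaussian States from a Beam Splitter

The next criterion uses the two settings $(x_A,x_B)$ and $(p_A,p_B)$. Shift all means to zero. For real $\kappa$ define

$$\begin{aligned}
\delta&=\tfrac12\left[\langle(x_B-\kappa x_A)^2\rangle+\langle(p_B-\kappa p_A)^2\rangle-1-\kappa^2\right],\\
V&=\tfrac12\left[\langle x_B^2\rangle+\langle p_B^2\rangle-1\right],\qquad M=\langle x_B^4\rangle+\langle p_B^4\rangle .
\end{aligned}$$

**Result 2.** *Every zero-discord state with $M<\infty$ and $V>\delta$ satisfies*

$$\delta\ge(V-\delta)\exp\!\left(-\frac{4M}{V-\delta}\right). \tag{4}$$

*For a suitable $\kappa$, this inequality is violated by the output of any nontrivial beam splitter whose inputs are the vacuum and a non-coherent state with finite fourth moments.*

*Proof.* In (1), set $\beta_i=\langle e_i|b|e_i\rangle$, $n_i=\|(b-\beta_i)e_i\|^2$ and $\bar n=\sum_ip_in_i$. Each term of (1) is a product state, and Alice's variances in it sum to at least 1. Hence $\bar n\le\delta$, and

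$$V_0:=\sum_ip_i|\beta_i|^2=V-\bar n\ge V-\delta .$$

The coherent state $|\beta_i\rangle$ obeys $|\langle\beta_i|e_i\rangle|^2\ge1-n_i$. For $i\ne j$, split $\langle\beta_i|\beta_j\rangle$ using the projector on $e_i$ and its complement. Since $e_i\perp e_j$, this gives $|\langle\beta_i|\beta_j\rangle|\le\sqrt{n_i}+\sqrt{n_j}$. With $u=|\beta_i-\beta_j|^2$ we get $e^{-u}\le2(n_i+n_j)$. Because $ue^{-u}\le1/2$,

$$ue^{-2u}\le n_i+n_j .$$

This last inequality also holds for $i=j$.

Now draw $i$ and $j$ independently from $\{p_i\}$. Then $\mathbb Eu=2V_0$ and

$$\mathbb Eu^2=2\,\mathbb E|\beta|^4+4V_0^2+2|\mathbb E\beta^2|^2\le8\,\mathbb E|\beta|^4\le4M .$$

The last step uses $|\beta_i|^4\le(\langle x\rangle_i^4+\langle p\rangle_i^4)/2$. Jensen's inequality, applied to the distribution weighted by $u$, gives

$$2\delta\ge\mathbb E[ue^{-2u}]\ge(\mathbb Eu)\,e^{-2\mathbb Eu^2/\mathbb Eu}\ge2V_0\,e^{-4M/V_0}.$$

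The right side increases with $V_0$, which proves (4).

For a beam-splitter output, let $\kappa$ be the ratio of the amplitudes sent to $B$ and to $A$. Then $x_B-\kappa x_A$ and $p_B-\kappa p_A$ are $\sqrt{1+\kappa^2}$ times quadratures of the vacuum input, so $\delta=0$. Moreover, $V$ is a positive multiple of $\langle c^\dagger c\rangle-|\langle c\rangle|^2$, where $c$ is the other input mode. This vanishes only for a coherent state. ∎

The vacuum input is thus checked by the data, and the other input need not be a mixture of coherent states.

### 2.4 Verification of Quantum Discord in Arbitrary States

**Result 3.** *(a) Every two-mode state with nonzero discord is verified by an ideal homodyne test with finitely many phases and runs.*

*(b) Let $N\ge2$ and $0<r<1$. Consider the zero-mean Gaussian states with $\mathrm{Var}\,x_B,\mathrm{Var}\,p_B\le N$ for which one of the four correlation coefficients between $x_A,p_A$ and $x_B,p_B$ has modulus at least $r$. A single test verifies all of them. Alice records only the sign of $x_A$ or $p_A$, Bob uses $O(N\log(N/r))$ phases, and the number of runs is $O(N^9r^{-8}\log^3(N/r))$.*

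*Proof.* We first obtain a photon-number cutoff from the data, adapting the energy test of [11]. Bob adds a normal random number $g$ of variance $1/2$ to each outcome. For a positive integer $D$ he can then estimate

$$w_D=\Pr(|x_B+g|\ge\sqrt D)+\Pr(|p_B+g|\ge\sqrt D).$$

These noisy quadratures have the same distributions as the two marginals of heterodyne detection. So $w_D$ bounds the probability of a heterodyne amplitude with $|\alpha|^2\ge D$.

The operator describing that event is diagonal in the Fock basis. Its $k$th eigenvalue is $\Pr[\mathrm{Poisson}(D)\le k]$, which is at least $1/2$ for $k\ge D$. If $\Pi_D$ projects onto fewer than $D$ photons, then $\mathrm{Tr}\,\rho_B(1-\Pi_D)\le2w_D$. Write $X-\Pi X\Pi=(1-\Pi)X+\Pi X(1-\Pi)$ and apply the Cauchy–Schwarz inequality to each term. This gives

$$\|X-\Pi_DX\Pi_D\|_1\le2\sqrt{2w_D}\qquad(0\le X\le\rho_B). \tag{5}$$

Next we use pattern functions at equally spaced phases [12]. Fix $d\le m$ and $\theta_j=\pi j/m$. Appendix A provides functions $f_{kl}$, for $0\le k,l<d$, such that $|f_{kl}|\le4\sqrt d$ and

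$$\langle k|X|l\rangle=\frac1m\sum_{j=0}^{m-1}e^{i(k-l)\theta_j}\,\mathrm{Tr}[Xf_{kl}(x_{\theta_j})]\qquad\text{if }X=\Pi_mX\Pi_m . \tag{6}$$

To estimate $X_E$, Bob chooses $j$ uniformly in each run and obtains an outcome $t$. The run contributes the $d\times d$ matrix $e^{i(k-l)\theta_j}f_{kl}(t)$ if Alice observes $E$, and zero otherwise. Let $\hat X_E$ be the average over $n$ runs.

For events $E,E'$ and $0<\epsilon\le1/16$, the test accepts if all of the following hold:

1. The estimate of $w_d$ is at most $3\epsilon^2/4$.
2. The estimate of $w_m$ is at most $3\epsilon^2/(4d^3)$.
3. $\|[\hat X_E,\hat X_{E'}]\|_2>100\epsilon$.

We use $n$ runs for each of $x_B$, $p_B$, $\hat X_E$ and $\hat X_{E'}$. The estimate of $w_D$ has variance at most $w_D/n$, and $\mathbb E\|\hat X_E-\mathbb E\hat X_E\|_2^2\le16d^3/n$.

Take $n\ge64d^3/(\pi_0\epsilon^2)$, where $\pi_0$ is the allowed error probability. By Chebyshev's inequality, the following statements hold together with probability at least $1-\pi_0$. Both matrices are within $\epsilon$ of their expectations. Checks 1 and 2 pass only if

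$$w_d\le\epsilon^2,\qquad w_m\le\epsilon^2/d^3, \tag{7}$$

and they do pass if (7) holds with its right sides halved.

Under (7), equations (5) and (6) give

$$\|\hat X_E-X_E\|_2\le\epsilon+d\cdot4\sqrt d\cdot2\sqrt{2w_m}+2\sqrt{2w_d}\le16\epsilon ,$$

and likewise for $E'$. The three terms are the statistical error, the error from photon numbers $m$ and above, and the truncation at $d$. The estimated commutator is therefore within $64\epsilon+2(16\epsilon)^2\le96\epsilon$ of the true one. A zero-discord state is accepted with probability at most $\pi_0$.

For a discordant state, Section 2.1 supplies events with $\Gamma=\|[X_E,X_{E'}]\|_2>0$. Choose $\epsilon\le\Gamma/200$. Since $w_D\to0$, we can choose $d$, and then $m$, so that the halved form of (7) holds. The test then accepts with probability at least $1-\pi_0$, which proves (a).

For (b), let $E,E'$ be the two signs of Alice's correlated quadrature. Appendix B shows that

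$$\Gamma\ge\frac{r^4}{512\pi^2(N+1/2)^3}. \tag{8}$$

Also $w_D\le2e^{-D/(2N+1)}$. We may therefore take $\epsilon=\Theta(r^4/N^3)$ and $d,m=O(N\log(N/r))$. Run the test for both $x_A$ and $p_A$ with $\pi_0=1/6$, and accept if either accepts. ∎

The parameters in (a) need not be known beforehand. One can run through all choices of $d$, $m$, rational events and rational $\epsilon$, giving the $i$th choice error probability $2^{-i}/3$. This single procedure is sound, and it accepts every discordant state almost surely.

Equation (5) also shows that Results 1 and 2 lead to tests with finitely many runs, although they involve unbounded moments. Suppose that distributions which signal discord by either criterion were a limit of distributions from zero-discord states. Equation (5) would give uniformly small Fock tails, and hence a subsequence converging in trace norm. We apply this to the conditional states for Result 1, and to both modes for Result 2. Commutativity survives the limit, which contradicts the criterion. The distribution functions are thus a positive uniform distance from all zero-discord ones, and finitely many samples resolve this distance. This argument gives no explicit number of runs.

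### 2.5 Limits of Verification with Few Phases

We now show that the number of phases in Result 3(b) is nearly optimal. Alice may perform any measurement, including a joint measurement on all her modes. Bob may choose his phases randomly and adaptively.

**Result 4.** *Let $\rho$ be a Gaussian state with $N\,\mathbb 1\le\boldsymbol\sigma\le KN\,\mathbb 1$, where $N,K\ge1$. Suppose a test verifies $\rho$ in $n$ runs, and Bob homodynes at no more than $m$ distinct phases in any execution. Then*

$$n\ge\frac1{54}\exp\!\left(\frac{\sqrt{N/m}}{14K^{1/4}}\right). \tag{9}$$

*Suppose instead that each of Bob's measurements is heterodyne detection, or homodyne detection with added Gaussian noise of variance at least $s^2$, where $0<s^2\le1/2$. Then, for any number of phases,*

$$n\ge\frac1{54}\exp\!\left[\left(\frac{Ns^2}{400K}\right)^{1/4}\right]. \tag{10}$$

The idea is to assemble Bob's state from strongly squeezed states, which are thin parallel needles in phase space. Needles at different positions can be made orthogonal. Their discreteness is appreciable only in a narrow range of phases. The construction resembles the combs of [13], and its first step is a form of the lattice smoothing estimate of [14].

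*Proof.* **Smoothing.** Let $T\ge1$, $|c|\le1$ and $v,v'\ge T\Lambda^2$. Then for all $y_0,z,t$,

$$\sum_{y\in y_0+\Lambda\mathbb Z}\Lambda\,G_v(y-z)\,G_{v'}(t-cy)=(1+\vartheta)\,G_{v'+c^2v}(t-cz),\qquad|\vartheta|\le e^{-T}. \tag{11}$$

Indeed, the product of the two densities equals $G_{v'+c^2v}(t-cz)$ times a normal density in $y$ with variance $(1/v+c^2/v')^{-1}\ge T\Lambda^2/2$. Poisson summation gives $|\vartheta|\le2\sum_{k\ge1}e^{-\pi^2k^2T}\le e^{-T}$. Taking $c=0$ shows that the lattice weights sum to 1 within $e^{-T}$.

**A lattice of needles.** We may assume that $\rho$ has zero mean. Let $\gamma(z)$ be the thermal state with covariance $N\mathbb 1$ centred at $z=(z_1,z_2)$. Then

$$\rho=\int\mu(dz',dz)\,\gamma(z')\otimes\gamma(z),$$

where $\mu$ is the normal distribution with covariance $\boldsymbol\sigma-N\mathbb 1$.

Fix a width $W$ with $W^2\le N/2$, and set

$$T=\left(\frac{NW^2}{400K}\right)^{1/4},\quad\Lambda=\frac W{\sqrt T},\quad h=\sqrt{\frac N{2T}},\quad J=\lceil2\sqrt K\,T\rceil,\quad q=2J+1 .$$

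For the choices of $W$ made below we will prove $n\ge e^T/54$. This is trivial if $T<1$, so assume $T\ge1$. Then $q\le7\sqrt K\,T$.

Let $\psi_y$ be the pure Gaussian state centred at $y$ with $\mathrm{Var}\,x=1/(2N)$ and $\mathrm{Var}\,p=N/2$. We use the sheared lattice

$$y=\big((l+j/q)\Lambda,\ jh\big),\qquad l,j\in\mathbb Z,$$

with weights

$$P_y(z)=\Lambda G_a(y_1-z_1)\;hG_{N/2}(y_2-z_2),\qquad a=N-\frac1{2N}\ge\frac N2 .$$

Define

$$\rho_0=\int\mu(dz',dz)\,\gamma(z')\otimes\sum_yP_y(z)\,|\psi_y\rangle\langle\psi_y| .$$

A homodyne measurement at phase $\theta$ with added noise variance $v_0\ge0$ gives a needle the outcome variance

$$v'=\frac{\cos^2\theta}{2N}+\frac N2\sin^2\theta+v_0 .$$

Call the measurement *blurred* if $v'\ge W^2$.

For a blurred measurement, apply (11) first to the sum over $l$ in each row, with $c=\cos\theta$. The resulting variance $v'+a\cos^2\theta$ is at least $N/2=Th^2$. We can therefore apply (11) to the sum over $j$, with spacing $h$ and $c=\sin\theta$. The outcome density lies between $(1-e^{-T})^2$ and $(1+e^{-T})^2$ times

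$$G_{N+v_0}(t-z_1\cos\theta-z_2\sin\theta),$$

which is the density for $\gamma(z)$. If $W^2\le1/2$, we also count heterodyne detection as blurred. Applying (11) separately to its two coordinates gives the same bounds.

Let $\mathcal M$ be the channel that performs a blurred measurement on $B$ and leaves $A$ intact. The bounds are uniform in $z$, so

$$\|\mathcal M(\rho_0)-\mathcal M(\rho)\|_1\le3e^{-T}. \tag{12}$$

**Removing the discord.** Delete the rows with $|j|>J$. Averaging $G_{N/2}(jh-z_2)$ over $\mu$ gives $G_v(jh)$ with $v\le KN$. The deleted trace is thus at most

$$(1+e^{-T})\sum_{|j|>J}hG_v(jh)\le2e^{-J^2h^2/(2KN)}\le2e^{-T}.$$

The remaining needles have positions $y_1$ that are distinct multiples of $\Lambda/q$. Restrict each wavefunction to $|x-y_1|<\Lambda/(2q)$ and normalize it. The new vectors have disjoint supports, so they are exactly orthonormal. The probability removed from each needle is at most

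$$\exp\!\left(-\frac{N\Lambda^2}{4q^2}\right)\le\exp\!\left(-\frac{NW^2}{196KT^3}\right)\le e^{-2T}.$$

Each projector therefore changes by at most $2e^{-T}$ in trace norm. The total weight is at most $(1+e^{-T})^2<2$, so the resulting operator $\rho_1$ satisfies $\|\rho_1-\rho_0\|_1\le6e^{-T}$.

The state $\tilde\rho=\rho_1/\mathrm{Tr}\rho_1$ has the form (1). By (12), $|\mathrm{Tr}\rho_1-1|\le9e^{-T}$, and

$$\tfrac12\|\mathcal M(\tilde\rho)-\mathcal M(\rho)\|_1\le9e^{-T} \tag{13}$$

for every blurred measurement.

Now replace $\rho$ by $\tilde\rho$ one run at a time. For a test that uses only blurred measurements, the two acceptance probabilities differ by at most $9ne^{-T}$. This holds for adaptive tests too, because (13) holds for every choice of measurement.

**Choosing the width and direction.** For (10), take $W=s$. All allowed measurements are then blurred, so $9ne^{-T}\ge1/3$.

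For (9), run the test on $\rho$ and independently draw $\phi$ uniformly from $[0,\pi)$. Call a phase $\theta$ *exceptional* if $|\sin(\theta-\phi)|<1/(6m)$. Any given phase is exceptional with probability at most $1/(6m)$. Hence there is a fixed $\phi$ for which the test, run on $\rho$, uses an exceptional phase with probability at most $1/6$.

Modify the test so that it rejects just before using an exceptional phase. It remains sound, and it accepts $\rho$ with probability at least $1/2$. Rotate Bob's axes so that $\phi=0$, which preserves the bounds on $\boldsymbol\sigma$. All remaining measurements are blurred for $W^2=N/(72m^2)$. Therefore $9ne^{-T}\ge1/2-1/3$, with

$$T=\left(\frac{N^2}{28800\,Km^2}\right)^{1/4}\ge\frac{\sqrt{N/m}}{14K^{1/4}} .$$

This proves (9). ∎

To compare Results 3 and 4, fix $0<r<1$ and take $\mathbf A=\mathbf B=N\mathbb 1$ and $\mathbf C=rN\mathbb 1$. For large $N$ this state belongs to the class in Result 3(b). Its covariance eigenvalues are $(1\pm r)N$, so Result 4 applies with $N$ replaced by $(1-r)N$ and $K=(1+r)/(1-r)$. Thus, to verify that class in polynomially many runs,

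$$\Omega\!\left(N/\log^2N\right)\text{ phases are necessary, and }O(N\log N)\text{ phases suffice.} \tag{14}$$

If Gaussianity is promised, the four settings of [5] reveal the discord of this state in a number of runs independent of $N$. Without the promise, any analysis of the same settings needs $\exp[\Omega(\sqrt N)]$ runs.

## 3. Application to Experiment

We report no new measurements. This section works out what the criteria predict for the states of [5]. Variances here are in shot-noise units, so $\nu$ is the geometric mean of the two conditional variances.

### 3.1 Gaussian States

Consider an ideal balanced beam splitter whose input carries Gaussian modulation of variance $S$ in a given quadrature. Heterodyning one output leaves the other with conditional variance $1+2S/(4+S)<3$ in that quadrature. Result 1 with $k=2$ therefore covers modulation of both quadratures at every nonzero depth.

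If only one quadrature is modulated, homodyning it leaves conditional variances $1+S/(2+S)$ and 1. Then $\nu<\sqrt2$, and Result 1 applies with $k=1$. For weak modulation the required bins are rarely populated, so many runs are needed.

The covariance matrix published in [5] has

$$\mathbf A=\mathrm{diag}(15.96,\,14.37),\quad\mathbf B=\mathrm{diag}(22.62,\,14.81),\quad\mathbf C=\mathrm{diag}(17.58,\,13.55).$$

For a Gaussian state with these values, heterodyning $B$ leaves $A$ with variances

$$15.96-\frac{17.58^2}{23.62}\approx2.875,\qquad14.37-\frac{13.55^2}{15.81}\approx2.757 .$$

Thus $\nu\approx2.816$, and (3) holds with $h=0.3$ and $L=16$ in the units of Section 2. The grid extends about one standard deviation of the conditional mean in each direction.

With a heterodyne detector at $B$, this state would therefore show discord from $A$ to $B$ without any Gaussian assumption. In the opposite direction $\nu\approx3.55$, so (3) is not met.

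### 3.2 Non-Gaussian States

The three non-Gaussian preparations of [5] use switched noise, switched phase modulation and asynchronous detection. Ideally, each mixes a non-coherent state with finite fourth moments with the vacuum, so each violates (4).

The excess noise that (4) tolerates is exponentially small in $M/V$, and we do not claim that the recorded data violate it. Result 3(a) applies to any imperfect version of these states that remains discordant.

## 4. Conclusion

Homodyne detection can verify the discord of every discordant two-mode state without prior knowledge of that state. For Gaussian states, efficient verification requires in the worst case a number of phases that is linear in the photon number, up to logarithms. Heterodyne detection, or homodyne detection at any fixed efficiency below one, requires superpolynomially many runs on the same states. Low-noise Gaussian states and beam-splitter outputs can still be verified with two phases on the tested mode.

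The bounds in (14) are asymptotic and differ by a factor of $\log^3N$. We have not optimized the constants or the polynomial number of runs, and we do not know whether the thresholds $\nu=2$ and $\nu=3$ can be raised.

## Appendix A. Pattern functions

Define

$$f_{kl}(t)=\frac12\int_{-\infty}^{\infty}|u|\,\langle k|e^{-iux}|l\rangle\,e^{iut}\,du .$$

For $X=\Pi_mX\Pi_m$, Weyl's inversion formula in polar coordinates reads

$$\langle k|X|l\rangle=\frac1\pi\int_0^\pi e^{i(k-l)\theta}\,\mathrm{Tr}[Xf_{kl}(x_\theta)]\,d\theta .$$

The element $\langle k'|X|l'\rangle$ enters the integrand with frequency $(k-l)-(k'-l')$. Since $f_{kl}$ has parity $(-1)^{k-l}$, only even frequencies occur, and their modulus is at most $2(m-1)$. Averaging over $\theta_j=\pi j/m$ therefore gives the integral exactly. This proves (6).

To bound $f_{kl}$, let $\chi(\xi)$ be the characteristic function of $O=|l\rangle\langle k|$. Its modulus is radial, so $|f_{kl}|\le\int|\chi|\,d^2\xi/2\pi$. Plancherel's identity gives $\int|\chi|^2d^2\xi/2\pi=1$ and

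$$\int|\xi|^4|\chi|^2\frac{d^2\xi}{2\pi}=\big\|[x,[x,O]]+[p,[p,O]]\big\|_2^2=4\big\|[b,[b^\dagger,O]]\big\|_2^2\le(8d)^2 .$$

The last step holds because the double commutator has four terms, each of norm at most $d$. The Cauchy–Schwarz inequality now gives

$$|f_{kl}|^2\le2\int\frac{d^2\xi/2\pi}{1+|\xi|^4/(8d)^2}=4\pi d<16d .$$

## Appendix B. Commutator of the sign-conditioned states

Let $Q_A,Q_B$ be quadratures whose correlation coefficient has modulus at least $r$. Let $X_\pm$ correspond to the two signs of $Q_A$, and put $Z=X_+-X_-$. Then $X_++X_-=\rho_B$ and $[Z,\rho_B]=2[X_+,X_-]$.

Apply a Gaussian unitary that makes $\rho_B$ thermal. Its eigenvalues are $\lambda_k=\ell^{-1}(1-1/\ell)^k$, where $\ell=\sqrt{\det\mathbf B}+1/2$ lies between 1 and $N+1/2$. In this frame $Q_B=\zeta^*b+\zeta b^\dagger$ for some $\zeta$, and $\mathrm{Var}\,Q_B=|\zeta|^2(2\ell-1)$.

For jointly normal variables,

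$$|\mathrm{Tr}\,Q_BZ|=|\langle Q_B\,\mathrm{sgn}\,Q_A\rangle|\ge r\sqrt{2\,\mathrm{Var}\,Q_B/\pi}.$$

It follows that

$$|\mathrm{Tr}\,bZ|\ge r\sqrt{\ell/2\pi}. \tag{B1}$$

Write $z_k=|\langle k+1|Z|k\rangle|$. Positivity of $X_\pm$ gives $z_k\le\sqrt{\lambda_k\lambda_{k+1}}\le\lambda_k$. Since $\lambda_k-\lambda_{k+1}=\lambda_k/\ell$, the commutator gives $z_k\le2\Gamma\ell/\lambda_k$. Combining these two bounds with exponents $3/4$ and $1/4$ yields $z_k\le(2\Gamma\ell)^{1/4}\sqrt{\lambda_k}$.

For $s=\sqrt{1-1/\ell}$, the Cauchy–Schwarz inequality gives $\sum_k\sqrt{k+1}\,s^k\le(1-s)^{-3/2}\le(2\ell)^{3/2}$. Hence

$$|\mathrm{Tr}\,bZ|\le\sum_k\sqrt{k+1}\,z_k\le(2\Gamma\ell)^{1/4}\,2^{3/2}\ell .$$

Together with (B1), this gives $\Gamma\ge r^4/(512\pi^2\ell^3)$, which implies (8).

## References

[1] H. Ollivier and W. H. Zurek, Phys. Rev. Lett. **88**, 017901 (2001); L. Henderson and V. Vedral, J. Phys. A **34**, 6899 (2001).

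[2] G. Adesso and A. Datta, Phys. Rev. Lett. **105**, 030501 (2010); P. Giorda and M. G. A. Paris, Phys. Rev. Lett. **105**, 020503 (2010).

[3] S. Pirandola, G. Spedalieri, S. L. Braunstein, N. J. Cerf and S. Lloyd, arXiv:1309.2215; G. Adesso, arXiv:2608.01909; Y. Gao and G. Adesso, arXiv:2611.22915.

[4] S. Rahimi-Keshari, C. M. Caves and T. C. Ralph, Phys. Rev. A **87**, 012119 (2013), arXiv:1209.2221.

[5] S. Hosseini *et al.*, *Experimental Verification of Quantum Discord in Continuous-Variable States*, arXiv:1310.6796.

[6] C. Zhang, S. Yu, Q. Chen, H. Yuan, C. H. Lai and C. H. Oh, arXiv:1308.4810.

[7] R. Wang, Y. Yao and Z.-Q. Yin, arXiv:2303.11167.

[8] C. Carmeli, T. Heinosaari, A. Karlsson, J. Schultz and A. Toigo, Phys. Rev. Lett. **116**, 230403 (2016), arXiv:1510.03240.

[9] F. Girardi *et al.*, arXiv:2510.07305.

[10] W. Hurewicz and H. Wallman, *Dimension Theory* (Princeton University Press, 1941), chapter IV.

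[11] A. Leverrier, R. García-Patrón, R. Renner and N. J. Cerf, Phys. Rev. Lett. **110**, 030502 (2013).

[12] G. M. D'Ariano, C. Macchiavello and M. G. A. Paris, Phys. Rev. A **50**, 4298 (1994); U. Leonhardt and M. Munroe, Phys. Rev. A **54**, 3682 (1996).

[13] D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[14] D. Micciancio and O. Regev, SIAM J. Comput. **37**, 267 (2007).
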